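\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\Kmax}{K_{\mathrm{max}}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title{A short proof of uniform hyperbolicity in nonflat billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kourganoff detects the uniform hyperbolicity of a billiard on a Riemannian surface from the solutions of a Riccati equation on bounded time intervals. We give a short, self-contained proof of this theorem. It rests on a single estimate: over each time interval, the four entries of the linearized flow are bounded below by a positive constant. No upper bound is needed, so almost grazing collisions require no special treatment. The proof also shows that one assumption of the theorem can be removed.
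\end{abstract}

\section{Introduction and notations}

Let $M$ be a Riemannian surface without boundary. A \emph{billiard} is a compact connected domain $D \subseteq M$ whose boundary is smooth, and possibly empty. We write $K$ for the Gaussian curvature and $\Kmax = \max_D \abs{K}$. Along $\partial D$, we denote by $T$ a unit tangent field, by $N$ the inward unit normal, and by $\kappa$ the geodesic curvature, so that
\[ \nabla_T T = \kappa N, \qquad \nabla_T N = -\kappa T. \]
With this convention, dispersing walls have $\kappa < 0$.

The \emph{billiard flow} $\phi_t$ acts on $\Omega = T^1(\mathrm{Int}\, D)$. A particle moves along geodesics at unit speed, and at a collision with $\partial D$ its velocity changes from $\cos\theta\, T - \sin\theta\, N$ to $\cos\theta\, T + \sin\theta\, N$, where $\theta \in [0,\pi]$. The collision is \emph{grazing} if $\sin\theta = 0$. Let $\tilde\Omega \subseteq \Omega$ be the set of points whose whole trajectory is free of grazing collisions. Whenever we write $\phi_t(x)$ or $D_x\phi_t$, it is understood that $t$ is not a collision time.

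At $x = (q,v) \in \Omega$, the Levi-Civita connection identifies $T_x\Omega$ with $T_qM \times v^\perp$. As in~\cite{K18}, we use the Sasaki norm $\norm{(Y,Z)}^2 = \norm{Y}^2 + \norm{Z}^2$. The direction of the flow is $E^0_x = \mathbb R\,(v,0)$, and its orthogonal complement is the plane $W_x = v^\perp \times v^\perp$.

\begin{definition} \label{defHyp}
The billiard flow is \emph{uniformly hyperbolic} if there are constants $a > 0$ and $\lambda \in (0,1)$, and a flow-invariant splitting $T_x\Omega = E^0_x \oplus E^u_x \oplus E^s_x$ over $\tilde\Omega$, such that
\[ \norm{D_x\phi_t|_{E^s_x}} \leq a\lambda^t \quad \text{and} \quad \norm{D_x\phi_{-t}|_{E^u_x}} \leq a\lambda^t \qquad (x \in \tilde\Omega,\ t \geq 0). \]
When $\partial D$ is empty, one says that the geodesic flow is \emph{Anosov}.
\end{definition}

\noindent {\bf The Riccati equation.} Along a trajectory $\gamma$, we write $K(t)$ for $K(\gamma(t))$, and we attach to each collision the number
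\[ r = -\frac{2\kappa}{\sin\theta}. \]
A function $u$ solves the \emph{Riccati equation} along $\gamma$ if
\begin{equation} \label{eqRiccati}
\dot u = -K - u^2 \ \text{ between collisions}, \qquad u(\tau^+) = u(\tau^-) + r \ \text{ at a collision time } \tau.
\end{equation}
All functions with jumps are taken to be right-continuous, so $u(t)$ always means $u(t^+)$.

\section{Results}

We give a new proof of the following two theorems of Kourganoff.

\subsection{The case of geodesic flows}

\begin{thm}[{\cite[Theorem 2.2]{K18}}] \label{thmSurface}
Let $M$ be a closed surface and let $m, c, C > 0$. Suppose that every unit speed geodesic admits times $(t_k)_{k \in \mathbb Z}$, with $c \leq t_{k+1} - t_k \leq C$, for which the solution of $\dot u = -K - u^2$ vanishing at $t_k$ exists up to time $t_{k+1}$ and exceeds $m$ at that time. Then $M$ has an Anosov geodesic flow.
\end{thm}

The version with equally spaced times appears in the work of Donnay and Pugh~\cite{DP}. Theorem~\ref{thmSurface} has been used to construct Anosov surfaces embedded in $\mathbb S^3$~\cite{K16} and in $\mathbb R^3$~\cite{DV}.

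\subsection{The case of billiards}

The main theorem covers both Theorem~\ref{thmSurface} and Sinai's dispersing billiards with finite horizon~\cite{Sinai}.

\begin{thm} \label{thmMain}
Let $D$ be a billiard and let $A, m, c, C > 0$. Suppose that every trajectory issued from $\tilde\Omega$ admits times $(t_k)_{k \in \mathbb Z}$ such that, for all $k$:
\begin{enumerate}
\item $c \leq t_{k+1} - t_k \leq C$;
\item the interval $(t_k, t_{k+1}]$ contains at most one collision time;
\item the solution $u$ of~\eqref{eqRiccati} with $u(t_k) = 0$ is defined and at least $-A$ on $[t_k, t_{k+1}]$, and $u(t_{k+1}) > m$.
\end{enumerate}
Then the flow $\phi_t$ is uniformly hyperbolic.
\end{thm}

This is~\cite[Theorem 2.3]{K18}, except that there the intervals $(t_k - c, t_k)$ are also required to be free of collisions. We do not need that assumption.

\subsection{Relation to earlier work}

The only earlier proof that we know is the one in~\cite{K18}. It shows that the linearized flow sends a quadrant into a fixed narrower cone, both forward and backward in time, and then applies a cone criterion. The difficulty is that this property can fail at the times $t_k$. For instance, if the $t_k$ are the collision times of a flat dispersing billiard, the matrix of the linearized flow from $t_k$ to $t_{k+1}$ is
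\[ \begin{pmatrix} 1 & \ell \\ r & 1 + r\ell \end{pmatrix}, \qquad \ell = t_{k+1} - t_k. \]
Near a grazing collision $r$ is arbitrarily large, and the image of the positive quadrant comes arbitrarily close to one of its edges. In~\cite{K18} the times $t_k$ are therefore moved away from the collisions. One must then control the effect of this move on the Riccati solutions, treat the backward solutions, and bound the solutions from above (Lemmas 5.1 to 5.7 of that paper).

Our starting point is that the \emph{entries} of this matrix remain bounded below, and that this is enough (Proposition~\ref{propMatrices}). Moreover, a lower bound on the entries passes to the inverse matrix, up to signs, so backward time needs no separate analysis. We can thus keep the given times $t_k$ and replace those seven lemmas by one linear estimate (Lemma~\ref{lemmaEntries}).

The tools are classical. The expansion of the form $x_1x_2$ by positive matrices is Wojtkowski's idea~\cite{W85}, and is used in~\cite{K18} too. The use of increasing quadratic forms to prove hyperbolicity goes back to Lewowicz~\cite{Lew}; see~\cite{Mar} for billiards and~\cite{W00} for flows. Proposition~\ref{propMatrices} is a variant of these arguments in which the form need not be comparable to the squared norm. The collision formula of Section~\ref{sectJacobi} is well known (see~\cite{CM} in the flat case and~\cite{K18} in general), and we prove it for completeness. Lemma~\ref{lemmaEntries} begins with the usual factorization of the Jacobi equation by a Riccati solution.

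\subsection{Structure of the paper}

Section~\ref{sectMatrices} deals with sequences of positive matrices, and Section~\ref{sectJacobi} computes the linearized flow. Theorem~\ref{thmMain} is proved in Section~\ref{sectProof}, and Theorem~\ref{thmSurface} is deduced from it in Section~\ref{sectAppl}.

\section{The matrix criterion} \label{sectMatrices}

An \emph{orbit} of a sequence $(B_k)_{k \in \mathbb Z}$ of $2 \times 2$ matrices is a sequence $(X_k)_{k \in \mathbb Z}$ in the Euclidean plane such that $X_{k+1} = B_k X_k$ for all $k$.

\begin{prop} \label{propMatrices}
Let $0 < \epsilon \leq 1$ and $\rho = (1 + 2\epsilon^2)^{-1/2}$. Suppose that each $B_k$ has determinant $1$ and that all its entries are at least $\epsilon$. Then there are nonzero orbits $X^u$ and $X^s$ such that, for all $k \leq n$,
\begin{equation} \label{eqDiscrete}
\norm{X^u_k} \leq \epsilon^{-1} \rho^{\,n-k-1} \norm{X^u_n}, \qquad \norm{X^s_n} \leq \epsilon^{-1} \rho^{\,n-k-1} \norm{X^s_k}.
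\end{equation}
\end{prop}

\begin{proof}
Each $B_k$ maps the closed quadrant $P = [0,\infty)^2$ into itself. For $j \geq 0$, take the orbit equal to $(1,1)$ at index $-j$, and rescale it to have norm $1$ at index $0$. It lies in $P$ at all indices $k \geq -j$. As $j \to \infty$, a subsequence converges at index $0$, hence at every index. The limit is a nonzero orbit $X^u$ contained in $P$.

For $X = (x_1,x_2)$, let $Q(X) = x_1x_2$. If $X \in P$ and $B_k = (b_{ij})$, then $\det B_k = 1$ gives
\[ Q(B_kX) - Q(X) = b_{11}b_{21}\,x_1^2 + 2b_{12}b_{21}\,x_1x_2 + b_{12}b_{22}\,x_2^2 \geq \epsilon^2 \norm{X}^2. \]
Since $0 \leq 2Q(X) \leq \norm{X}^2$, we get both $\epsilon^2\norm{X}^2 \leq Q(B_kX)$ and $Q(X) \leq \rho^2 Q(B_kX)$. Hence, for $k < n$,
\[ \epsilon^2 \norm{X^u_k}^2 \leq Q(X^u_{k+1}) \leq \rho^{2(n-k-1)} Q(X^u_n) \leq \rho^{2(n-k-1)} \norm{X^u_n}^2. \]
This is the first inequality of~\eqref{eqDiscrete}, the case $k = n$ being trivial.

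For the second, let $\sigma = \mathrm{diag}(1,-1)$. The matrix $\sigma B_k^{-1} \sigma$ is $B_k$ with its two diagonal entries exchanged. So the above applies to the sequence $(\sigma B_{-k-1}^{-1} \sigma)_{k \in \mathbb Z}$ and gives an orbit $X'$ of that sequence. We take $X^s_k = \sigma X'_{-k}$.
\end{proof}

\section{Jacobi fields} \label{sectJacobi}

Let $\gamma$ be the trajectory of a point $x \in \tilde\Omega$. Under the assumptions of Theorem~\ref{thmMain}, it has finitely many collisions in each bounded time interval. Choose a unit normal field $e(t)$ along $\gamma$ which is parallel between collisions and is reflected in the wall at each collision, as the velocity is. We call \emph{Jacobi field} a continuous real function $y$ such that
\begin{equation} \label{eqJacobi}
\ddot y = -Ky \ \text{ between collisions}, \qquad \dot y(\tau^+) = \dot y(\tau^-) + r\,y(\tau) \ \text{ at a collision time } \tau.
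\end{equation}

\begin{prop} \label{propJacobi}
For every $\xi \in W_x$, there is a Jacobi field $y$ such that
\[ D_x\phi_t(\xi) = \big(y(t)e(t),\, \dot y(t)e(t)\big). \]
In particular, the planes $W_x$ are invariant, and $\norm{D_x\phi_t(\xi)}^2 = y(t)^2 + \dot y(t)^2$.
\end{prop}

\begin{proof}
Let $f(\cdot,s)$ be the trajectories issued from a curve in $\Omega$ with tangent vector $\xi$ at $s = 0$, and let $Y = \partial_s f(\cdot,0)$. Then $D_x\phi_t(\xi) = (Y(t), \dot Y(t))$, where $\dot Y$ is the covariant derivative. Write $Y = h\dot\gamma + ye$. Between collisions, $f$ is a variation through unit speed geodesics, so $h$ is constant, $\dot Y = \dot y e$, and $y$ satisfies the classical Jacobi equation $\ddot y = -Ky$.

Now consider a collision, and let $\Gamma$ be an arc length parametrization of the wall, with $\Gamma' = T$. The collision is transverse, so its time $\tau(s)$, its position $\Gamma(p(s))$ and its angle $\theta(s)$ are smooth in $s$ near $0$. Extend the incoming and outgoing arcs slightly in $M$, to obtain smooth families of geodesics $f^-$ and $f^+$. Then
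\[ f^\pm(\tau(s),s) = \Gamma(p(s)), \qquad \partial_t f^\pm(\tau(s),s) = \cos\theta\, T \pm \sin\theta\, N. \]
Replacing $e$ by $-e$ if necessary, we have $e^\pm = \sin\theta\, T \mp \cos\theta\, N$. Differentiate both identities at $s = 0$, the second one covariantly. Since $\nabla_t \partial_t f^\pm = 0$, we find
\[ Y^\pm + \tau' \dot\gamma^\pm = p'\,T, \qquad \dot Y^\pm = (-\theta' \mp \kappa p')\, e^\pm. \]
The first equation gives $h^\pm = p'\cos\theta - \tau'$ and $y^\pm = p'\sin\theta$, so $h$ and $y$ do not jump. The second gives $\dot y^+ - \dot y^- = -2\kappa p' = ry$. Finally, $h(0) = 0$ because $\xi \in W_x$, so $h$ vanishes identically.
\end{proof}

\section{Proof of Theorem~\ref*{thmMain}} \label{sectProof}

Fix $x \in \tilde\Omega$ and times $(t_k)$ for its trajectory. For a Jacobi field $y$, write $X(t) = (y(t), \dot y(t))$. Let $B_k$ be the matrix of the linear map $X(t_k) \mapsto X(t_{k+1})$. By~\eqref{eqJacobi},
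\begin{equation} \label{eqSystem}
\dot X = \begin{pmatrix} 0 & 1 \\ -K & 0 \end{pmatrix} X \ \text{ between collisions}, \qquad X(\tau^+) = \begin{pmatrix} 1 & 0 \\ r & 1 \end{pmatrix} X(\tau^-).
\end{equation}
The first matrix has trace $0$ and the second has determinant $1$, so $\det B_k = 1$.

\begin{lemma} \label{lemmaEntries}
All the entries of $B_k$ are at least
\[ \epsilon = \frac{\min(1,m)}{L}, \qquad \text{where } L = \frac1c + (1 + 2C\Kmax)\,e^{AC}. \]
\end{lemma}

\begin{proof}
Translate time so that $[t_k,t_{k+1}] = [0,\ell]$, and let $u$ be the Riccati solution of Assumption~3. Let $y$ be a Jacobi field with $y(0) \geq 0$ and $\dot y(0) \geq 0$.

By~\eqref{eqRiccati} and~\eqref{eqJacobi}, the function $z = \dot y - uy$ has no jump and satisfies $\dot z = -uz$. Since $z(0) = \dot y(0) \geq 0$, it stays nonnegative. Thus $\dot y \geq uy$, and $y(t)\exp(-\int_0^t u)$ is nondecreasing. As $u \geq -A$ and $u(\ell) > m$, it follows that
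\begin{equation} \label{eqY}
0 \leq y(t) \leq e^{AC} y(\ell) \ \text{ for } t \in [0,\ell], \qquad \dot y(\ell) \geq m\,y(\ell).
\end{equation}

Let $r$ be the jump of $u$ in $(0,\ell]$, with $r = 0$ if there is no collision. Integrating~\eqref{eqRiccati} gives
\[ r = u(\ell) + \int_0^\ell (K + u^2)\,dt \geq -C\Kmax. \]
So, in~\eqref{eqJacobi}, the curvature and the collision each lower $\dot y$ by at most $C\Kmax \max_{[0,\ell]} y$. By~\eqref{eqY},
\[ \dot y(t) \geq \dot y(0) - 2C\Kmax\, e^{AC} y(\ell) \quad \text{for } t \in [0,\ell]. \]
The mean value of $\dot y$ on $[0,\ell]$ is $(y(\ell) - y(0))/\ell \leq y(\ell)/c$. Hence $\dot y(0) \leq (1/c + 2C\Kmax e^{AC})\,y(\ell)$, and~\eqref{eqY} yields
\[ y(0) + \dot y(0) \leq L\,y(\ell) \leq \frac{L}{m}\,\dot y(\ell). \]
Taking $X(0) = (1,0)$ and $X(0) = (0,1)$ gives the bound for the two columns of $B_k$.
\end{proof}

Proposition~\ref{propMatrices} now provides two nonzero solutions $X^u(t)$ and $X^s(t)$ of~\eqref{eqSystem} whose values at the times $t_k$ satisfy~\eqref{eqDiscrete}. It remains to pass to continuous time and to check invariance.

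For $t \in [t_k,t_{k+1})$, put $n(t) = k$ if there is no collision in $(t_k,t]$, and $n(t) = k+1$ otherwise. The function $n$ is nondecreasing, and $\abs{t - t_{n(t)}} \leq C$. By Assumption~2, a solution $X$ of~\eqref{eqSystem} goes from $X(t)$ to $X(t_{n(t)})$ without any jump. The norms of these two vectors therefore differ by a factor of at most $G = e^{(1+\Kmax)C}$. For $t \leq t'$ we also have $t' - t \leq C\,(n(t') - n(t) + 2)$, so~\eqref{eqDiscrete} gives
\begin{equation} \label{eqContinuous}
\norm{X^u(t)} \leq a\lambda^{t'-t} \norm{X^u(t')}, \qquad \norm{X^s(t')} \leq a\lambda^{t'-t} \norm{X^s(t)},
\end{equation}
where $\lambda = \rho^{1/C}$ and $a = G^2 \epsilon^{-1} \rho^{-3}$. These constants depend only on $A$, $m$, $c$, $C$ and $\Kmax$.

Identify $W_x$ with $\mathbb R^2$ as in Proposition~\ref{propJacobi}, and let $E^u_x$ and $E^s_x$ be the lines spanned by $X^u(0)$ and $X^s(0)$. By~\eqref{eqContinuous}, they satisfy the inequalities of Definition~\ref{defHyp}. Moreover, $\norm{X^s(t)} \to 0$ and $\norm{X^u(t)} \to \infty$ as $t \to +\infty$, and the roles are exchanged as $t \to -\infty$. Therefore $W_x = E^u_x \oplus E^s_x$, and
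\[ E^s_x = \Big\{ \xi \in W_x : \lim_{t \to +\infty} \norm{D_x\phi_t(\xi)} = 0 \Big\}, \qquad E^u_x = \Big\{ \xi \in W_x : \lim_{t \to -\infty} \norm{D_x\phi_t(\xi)} = 0 \Big\}. \]
This description shows that the two lines do not depend on the choices made and are invariant under the flow. Theorem~\ref{thmMain} follows. \qed

\section{Application: proof of Theorem~\ref*{thmSurface}} \label{sectAppl}

On a closed surface there are no collisions, so only the lower bound in Assumption~3 has to be checked. Since $\dot u \leq \Kmax$, we have
\[ u(t) \geq u(t_{k+1}) - C\Kmax \geq -C\Kmax \quad \text{for } t \in [t_k,t_{k+1}]. \]
Theorem~\ref{thmMain} then applies to $D = M$ with $A = 1 + C\Kmax$. \qed

\end{document}
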